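# Detectability of Message Manipulation in Arbitrary Memoryless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two nodes of a noisy network that share no key can protect their messages against Byzantine nodes. The network is any discrete memoryless network in which every node can reach the destination. Protocols may be interactive and may assign any role to the intermediate nodes, and the Byzantine nodes may listen, collude and adapt. We show that manipulation is detectable if and only if no cut between the two nodes is *isolable*, a single-letter condition that can be checked by linear programming. Whenever detection is possible, it costs $O(\log n)$ channel uses in a block of $n$. Hence the capacity region with integrity is the ordinary capacity region, with the rates across isolable cuts set to zero. A second single-letter condition characterizes when messages can be kept secret from the Byzantine nodes. For Gaussian networks, detectability reduces to connectivity in an explicit graph.

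**Index Terms.** Byzantine nodes, keyless authentication, information integrity, physical-layer security, network capacity.

## I. Introduction

A message that crosses a network is handled by nodes that neither its source nor its destination controls. When can the destination be sure that these nodes have not changed it? If the two ends share a secret key, authentication codes settle the question [1], [2]. Without a key, the answer depends on the network. For noiseless point-to-point or local broadcast links, it is expressed through graph connectivity [3]–[5].

Noise and interference allow more. Graves and Wong [6] showed that a node can detect manipulation by a relay even when that relay is its only link to the other party. They found the exact condition for one amplify-and-forward relay and i.i.d. sources. They left open the joint treatment of detectability and information transfer, and suggested that other relaying operations may need additional signaling. They later gave an inner bound on the capacity region with integrity of the same three-node channel [7]. He and Yener [8] treated a Gaussian two-hop channel by means of secret transmission.

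Exact criteria for keyless authentication are known in several other small models:

- correlated sources or a noisy channel, together with an insecure link [9], [10];
- a point-to-point channel with a jammer that sees nothing [11] or sees past outputs [12];
- the two-user multiple-access channel with a Byzantine user [13].

For an outside jammer with a noisy view of the transmission, the known exact criterion is multi-letter [14]. The survey [15] describes the area. To our knowledge, no criterion has been available for general noisy networks, in which Byzantine nodes can listen, interfere and relay at the same time, and honest third parties can help.

This paper gives such a criterion. We show that one attack accounts for every impossibility: the Byzantine nodes cut off a set of nodes containing the destination and imitate the rest of the network to it, one symbol at a time. If this attack is unavailable, any code can be made tamper-evident with no loss of rate. We also characterize when secret transmission is possible. Barak et al. [16] reached a conclusion of a similar kind for unauthenticated links under computational assumptions. Here the adversary is unbounded, and the channel law decides which cuts it can make.

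The main new idea is to use the fact that the suspects are members of the network. A protocol can order them to do the most extreme thing that the channel permits and to report all that they see. An extreme behavior that can be imitated on average over the honest inputs can be imitated for each of those inputs. For an outside jammer these two kinds of imitation differ [14]. A hybrid argument then turns any failure of imitation into a test that verifies one more honest node.

Several other ingredients are borrowed. Checking a report against a correlated observation goes back to [9] and [6], and comparing observations by decision payoffs to Blackwell [17]. Signaling by a choice between a fixed and a random symbol is used in [14] and [12]. Appending a short tag to an ordinary code is used in [11], [13] and [14]. Our secrecy protocol builds on the omniscience scheme of Csiszár and Narayan [18].

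Section II discusses a small example, and Section III describes the model. The results are stated in Section IV, illustrated in Section V and proved in Section VI. Section VII concludes.

## II. Motivating Example

Five nodes lie on a line, in the order Alice, Mallory, Carol, Trudy, Bob. At each instant every node sends a bit and hears the modulo-2 sum of its neighbors' bits. Mallory and Trudy may be Byzantine and may share everything they know. Either of them alone separates Alice from Bob.

Let Carol and Bob send fresh random bits $X_C$ and $X_B$. Alice has a switch. She sends $X_A=0$ if it is on and a random bit if it is off. Mallory and Trudy hear $X_A\oplus X_C$ and $X_C\oplus X_B$, and they are asked to forward these values to Bob. He checks that the two reports add up to $X_B$.

If the switch is on and everyone is honest, the check passes. If it is off, the joint observation of Mallory and Trudy is independent of $X_B$, so the check passes with probability $1/2$ whatever they do. They can therefore make "on" look like "off", but not the reverse. To send a bit $b$, Alice uses two long blocks of checks and turns the switch on in block $b$ only.

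Now remove Carol, so that Mallory and Trudy are neighbors. They then learn $X_A$ and $X_B$ separately. They can run a private copy of Alice with a message of their choice, and Bob cannot tell the copy from the original under any protocol.

These two outcomes turn out to be the only ones in any network. The one additional feature of the general case is that Bob may have to verify other nodes first and then use their observations in his checks.

## III. System Model

### A. Notation

The set of nodes is a finite set $V$, and $\bar S=V\setminus S$ for $S\subseteq V$. Node $i$ has finite input and output alphabets $\mathcal X_i$ and $\mathcal Y_i$. We write $x_S=(x_i)_{i\in S}$ and $\mathcal X_S=\prod_{i\in S}\mathcal X_i$, and similarly for outputs. Logarithms are to base 2.

### B. Network model

The network is a conditional pmf $W(y_V|x_V)$, used without memory. Its marginals are also written $W$. In a *protocol* of length $n$, each node computes its input at time $t\le n$ from its own messages, its private coins and its outputs before time $t$. There is no shared randomness and no side channel. The *view* of a node consists of its messages, coins, inputs and outputs.

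**Definition 1. (Reachable node)** Node $d$ is reachable if, for every $S\ne V$ containing $d$, the marginal $W(y_S|x_V)$ depends on $x_{\bar S}$.

By Lemma 2 below, this means that every node can send data to $d$ when all nodes cooperate. We assume that destinations are reachable. The proof of that lemma shows that nodes unable to reach $d$ have no influence on the others, so they can be deleted if they are honest. What the assumption excludes is a silent eavesdropper that informs the Byzantine nodes through a link outside the network.

### C. Byzantine nodes

A *coalition* $T\subseteq V$ is controlled by a single adversary, which knows the protocol and has unlimited computing power. An *attack* chooses $X_T$ at each time from the adversary's coins and all earlier outputs $Y_T$. Following the protocol is one possible attack.

Suppose that node $a$ holds a message $M$, and node $d$ outputs either a message or an alarm $\bot$. Call this output $\hat M$. For $a,d\notin T$ we use three error measures.

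- $\epsilon_{\rm fail}$ is the maximum over $M$ of $\Pr(\hat M\ne M)$ when all nodes follow the protocol.
- $\epsilon_{\rm forge}(T)$ is the supremum of $\Pr(\hat M\notin\{M,\bot\})$ over $M$ and over attacks, which may depend on $M$.
- $\epsilon_{\rm leak}(T)$ is the supremum of the total variation distance between the adversary's views under two messages. It is taken over pairs of messages and over attacks that are not told the message.

**Definition 2. (Verifiable node)** Node $a\notin T$ is verifiable by $d$ against $T$ if it can send one bit to $d$ with $\epsilon_{\rm fail}$ and $\epsilon_{\rm forge}(T)$ both arbitrarily small. The set consisting of $d$ and all such nodes is denoted by $S_d(T)$.

### D. Capacity regions

Consider finitely many *flows*. Flow $j$ has a source $a_j$, a set $D_j$ of destinations, and an independent uniform message of rate $R_j$. The ordinary capacity region $\mathcal C$ is the closure of the set of rates achievable with vanishing average failure probability when all nodes are honest.

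Let $\mathcal T$ be a family of possible coalitions. The honest nodes do not know which one, if any, is active. The capacity region with integrity, $\mathcal C_{\rm int}$, is defined like $\mathcal C$ with one more requirement. For every $T\in\mathcal T$, every flow with $a_j\notin T$, and every $d\in D_j\setminus T$, the probability that $d$ outputs a wrong message for that flow, rather than $\bot$, must vanish uniformly over attacks.

## IV. Manipulation Detectability

**Definition 3. (Isolable set)** Let $S\subseteq\bar T$, and let $O=\bar S\setminus T$ be the set of honest nodes outside $S$. The set $S$ is isolable by $T$ if there are conditional pmfs $\alpha$ and $\beta$ such that

$$
\sum_{x_T,y_T}\alpha(x_T|\tilde x)\,W(y_S,y_T|x_S,x_O,x_T)\,\beta(\tilde y|\tilde x,x_T,y_T)=W(y_S,\tilde y|x_S,\tilde x) \tag{1}
$$

for all $x_S$, $x_O$, $y_S$, all $\tilde x\in\mathcal X_{\bar S}$ and all $\tilde y\in\mathcal Y_{\bar S}$.

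Here $\tilde x$ is a virtual input for all the nodes outside $S$. The coalition converts it to a real input by $\alpha$, and converts its real output to a virtual output $\tilde y$ by $\beta$. The result must look like one use of the network, whatever the nodes in $O$ really send.

### A. Main result

**Theorem 1. (Detectability)** *Let $d$ be reachable, and let $a,d\notin T$.*

1. *Suppose that no set isolable by $T$ contains $d$ and omits $a$. Then there is a constant $c$ such that, for every $\ell\geq 1$, node $a$ can send $\ell$ bits to $d$ in at most $c\ell$ channel uses with $\epsilon_{\rm fail}\le2^{-\ell}$ and $\epsilon_{\rm forge}(T)\le2^{-\ell}$.*
2. *Otherwise, every protocol with at least two messages has $\epsilon_{\rm fail}+\epsilon_{\rm forge}(T)\ge1$.*

*Moreover, $S_d(T)$ is the smallest isolable set that contains $d$.*

Call flow $j$ *blocked* if there are $T\in\mathcal T$ and $d\in D_j$ with $a_j,d\notin T$ and $a_j\notin S_d(T)$.

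**Theorem 2. (Capacity with integrity)** *If every destination is reachable, then*

$$
\mathcal C_{\rm int}=\{R\in\mathcal C:\ R_j=0\text{ for every blocked flow }j\}.
$$

*More precisely, take any protocol for the unblocked flows with messages of at most $L\ge2$ bits, and let $0<\eta<1$. Appending $O(\log(L/\eta))$ channel uses makes all forging probabilities at most $\eta$ and increases the failure probability by at most $\eta$. The implied constant depends only on $W$, $\mathcal T$ and the flows.*

The region $\mathcal C$ is unknown for most networks. The theorem shows that integrity adds no further difficulty to finding it.

### B. Secrecy

A coalition that cannot separate two nodes may still be able to tap them without being noticed. The next definition describes this.

**Definition 4. (Exposed partition)** Let $(A,B)$ be a partition of $S\subseteq V$. An input $\bar x\in\mathcal X_{\bar S}$ *splits* $(A,B)$ if

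$$
I(X_A,Y_A;X_B,Y_B\,|\,Y_{\bar S})=0
$$

when $X_S$ is uniform and $X_{\bar S}=\bar x$. The partition is *exposed* if (1) holds with $\bar S$ in the role of $T$ and with every $\alpha(\cdot|\tilde x)$ supported on inputs that split $(A,B)$.

We say that $T$ *can read* from $a$ to $d$ if either $d\notin S_a(T)$, or $S_a(T)$ has an exposed partition with $a\in A$ and $d\in B$. Note that the relevant set now belongs to the sender.

**Theorem 3. (Secrecy)** *Let $a$ and $d$ be reachable, and let $\mathcal T$ be a nonempty family of coalitions that contain neither of them.*

1. *If no $T\in\mathcal T$ can read from $a$ to $d$, then there are protocols of positive rate for which $\epsilon_{\rm fail}$ and all $\epsilon_{\rm leak}(T)$ tend to zero. If in addition $a\in S_d(T)$ for all $T\in\mathcal T$, then all $\epsilon_{\rm forge}(T)$ can be made to tend to zero as well.*
2. *If $T$ can read from $a$ to $d$, then every protocol with at least two messages has $2\epsilon_{\rm fail}+\epsilon_{\rm leak}(T)\ge1$.*

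### C. Checking the conditions

**Algorithm 1. (Which nodes are verifiable?)**

1. For each $S$ with $d\in S\subseteq\bar T$, test whether there are nonnegative variables $\alpha(x_T|\tilde x)$ and $\gamma(x_T,\tilde y|\tilde x,y_T)$ that satisfy, for all values of the free indices,
$$
\sum_{x_T}\alpha(x_T|\tilde x)=1,\qquad \sum_{\tilde y}\gamma(x_T,\tilde y|\tilde x,y_T)=\alpha(x_T|\tilde x),
$$
$$
\sum_{x_T,y_T}W(y_S,y_T|x_S,x_O,x_T)\,\gamma(x_T,\tilde y|\tilde x,y_T)=W(y_S,\tilde y|x_S,\tilde x).
$$
2. Output the intersection of the sets that pass the test. It equals $S_d(T)$.

For rational $W$, the running time is polynomial in the size of the table of $W$. The same program, with $T=\bar S$ and with $\alpha$ set to zero on inputs that do not split, tests whether a partition is exposed.

For Gaussian networks no linear program is needed. Let

$$
Y_i=\sum_{j\in V}G_{ij}X_j+N_i,
$$

where the $G_{ij}$ are real matrices and the $N_i$ are independent standard Gaussian vectors. In an honest run every node must have expected average power at most $P>0$. The adversary's power is unconstrained. For sets of nodes $S$ and $S'$, let $G_{SS'}$ denote the corresponding block of the gain matrix. Define an undirected graph $\mathcal G_T$ on $\bar T$ by joining $i$ and $j$ if

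$$
G_{ij}\ne0,\qquad\text{or}\qquad G_{ji}\ne0,\qquad\text{or}\qquad G_{Ti}^{\top}G_{Tj}\ne0 .
$$

**Theorem 4. (Gaussian networks)** *Suppose that every node has a directed path of nonzero gains to each destination. Then $S_d(T)$ is the connected component of $d$ in $\mathcal G_T$. The conclusion of Theorem 1, part 1, holds for $a$ in this component, and that of part 2 holds for all other honest $a$. Theorem 2 holds as well.*

Thus two honest nodes are linked as soon as their signals are not orthogonal at the coalition's antennas, however many antennas and however much power the coalition has.

## V. Examples

### A. Line networks

In Section II, the sets that contain Bob and omit Alice are $\{\text{Bob}\}$ and $\{\text{Bob},\text{Carol}\}$. Take all virtual inputs to be 0. Isolating the first set requires the coalition to recover $X_B$, and isolating the second requires it to recover $X_C$. Both are impossible, because flipping $X_A$, $X_B$ and $X_C$ together leaves its observation unchanged.

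In a Gaussian line with nonzero scalar gains between neighbors only, Theorem 4 shows that manipulation is detectable exactly when no two adjacent nodes between $a$ and $d$ are both Byzantine.

### B. Earlier models

In a two-user multiple-access channel, let $S$ be the receiver and $T$ one of the users. Then (1) becomes the overwritability condition of [13]. Theorem 1 extends that criterion to any number of users and any coalition.

In a directed network of noiseless private links, $S$ is isolable exactly when no link joins $S$ and $O$ in either direction. An input splits $(A,B)$ exactly when no link joins $A$ and $B$. Theorems 1 and 3 therefore both ask for an undirected path that avoids $T$. This agrees with the secrecy condition of [5].

In the counterexample of [6, Sec. V-C], a relay hears the sum of two ternary inputs, and its manipulation of an amplify-and-forward transmission is undetectable. The receiving node is nevertheless not isolable, since the relay cannot distinguish the input pairs $(0,1)$ and $(1,0)$. By Theorem 2, a short additional phase gives integrity at the full rate. The obstruction there lies in the fixed signaling rather than in the channel.

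### C. Integrity without secrecy

Let $d$ send two bits $(b_0,b_1)$, let $a$ send an index $i$, and let a relay hear $(i,b_i)$. The relay has separate noiseless links to $a$ and $d$. It can isolate $a$, because it learns $i$. It cannot isolate $d$, because it cannot supply $b_{1-i}$. So $a$ can send to $d$ with integrity but not with secrecy, and $d$ cannot send to $a$ with integrity.

Next, join $a$ and $d$ by noiseless two-way links that a third node overhears, and give that node a noiseless link to both. At each use, $a$ and $d$ also receive a common random bit. The third node may choose to tap this bit, in which case $d$'s copy is flipped with probability $q$. Only the tapping inputs split $(\{a\},\{d\})$. By Theorem 3, secrecy is possible exactly when $q>0$. Against a curious node that obeys the protocol, it would be possible for $q=0$ too.

## VI. Proofs of Detectability Results

We build protocols by running smaller ones in sequence. In each smaller protocol, every honest node uses fresh coins and ignores its earlier view, apart from any message or switch it is told to use. Given the entire past, the adversary's behavior is then an attack on the current protocol. The guarantees of that protocol therefore hold conditionally on the past.

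### A. Codes, tests and polytopes

**Lemma 1.** *Suppose that $k$ can send one bit to $d$ with $\epsilon_{\rm fail}\le1/32$. Then it can send $\ell$ bits in $O(\ell)$ uses with $\epsilon_{\rm fail}\le2^{-\ell}$. If the one-bit protocol also has $\epsilon_{\rm forge}(T)\le1/32$, then the $\ell$-bit protocol has $\epsilon_{\rm forge}(T)\le2^{-\ell}$.*

*Proof.* Let $N=512\ell$. By the Gilbert–Varshamov bound there is a binary code of length $N$ with $2^\ell$ words and minimum distance at least $N/4$. Send the codeword bit by bit. Node $d$ outputs the codeword that agrees with its $N$ results in all but at most $N/16$ places, or $\bot$ if there is none.

A failure requires more than $N/16$ failed bits, and a forgery requires at least $3N/16$ forged bits. By the Azuma–Hoeffding inequality, each event has probability at most $\exp(-2N/32^2)=e^{-\ell}$. ∎

**Lemma 2.** *If $d$ is reachable, then every node can send $\ell$ bits to $d$ in $O(\ell)$ uses with $\epsilon_{\rm fail}\le2^{-\ell}$.*

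*Proof.* Let $S$ consist of $d$ and the nodes that can send it one bit with arbitrarily small $\epsilon_{\rm fail}$. Suppose that $W(y_S|x_V)$ depends on $x_{\bar S}$. Then there are two input vectors that differ at a single node $k\notin S$ and give different laws of $Y_S$. Let $k$ choose between them and repeat its choice many times, and let the nodes in $S$ then send their outputs to $d$. This shows that $k\in S$, a contradiction. Hence $S=V$ by reachability, and Lemma 1 applies. ∎

We call the protocols of Lemma 2 *plain transmissions*. They offer no protection against attacks.

A *test* for a node $k\notin T$ is a protocol in which $k$ holds a switch and $d$ outputs a score in $[0,1]$. For some $\theta$ and some $g>0$, it must have the following two properties.

- If the switch is on and all nodes are honest, the mean score is at least $\theta+g$.
- If the switch is off, the mean score is at most $\theta-g$ under every attack by $T$.

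**Lemma 3.** *A node that has a test is verifiable.*

*Proof.* Run two blocks of $N$ tests, numbered 0 and 1. To send $b$, the node turns its switch on in block $b$ only. If exactly one block has average score above $\theta$, node $d$ outputs its number. Otherwise it outputs $\bot$.

By the Azuma–Hoeffding inequality, block $1-b$ exceeds $\theta$ with probability at most $e^{-2Ng^2}$ under any attack. In an honest run, block $b$ fails to exceed $\theta$ with probability at most $e^{-2Ng^2}$. ∎

Now fix $S\subseteq\bar T$ and put $O=\bar S\setminus T$. Consider one use of the network with $X_S$ uniform, and write

$$
Z_k=(X_k,Y_k),\qquad Z=(Z_k)_{k\in S}.
$$

A *claim* is an element $C$ of $\mathcal Y_{\bar S}$. We describe how claims can be correlated with $Z$.

For $J\subseteq O$, fix the inputs $x_{T\cup J}$ and let all other inputs be independent and uniform. Choose a map $f:\mathcal Y_{T\cup J}\to\mathcal Y_{\bar S}$, and put $C=f(Y_{T\cup J})$. There are finitely many such choices. Let $K(J)$ be the convex hull of the resulting laws of $(Z,C)$, which we call its *generators*.

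Averaging over the input of a node $k\in O\setminus J$ shows that

$$
K(J)\subseteq K(J\cup\{k\}). \tag{2}
$$

Let $P_{\bar x}$ be the law of $(Z,Y_{\bar S})$ when $X_{\bar S}=\bar x$. It is a generator of $K(O)$, obtained by taking $f$ to be the identity.

**Lemma 4.** *If $K(\emptyset)=K(O)$, then $S$ is isolable by $T$.*

*Proof.* Let $v$ be a vertex of this polytope. Then $v$ is a generator of $K(\emptyset)$, given by some $x_T$ and $f$ with $X_O$ uniform. Let $v_{x_O}$ be the law of $(Z,f(Y_T))$ under the same $x_T$ when $X_O=x_O$. Each $v_{x_O}$ lies in $K(O)$, and $v$ is their average. Since $v$ is a vertex of $K(O)$,

$$
v_{x_O}=v\quad\text{for every }x_O. \tag{3}
$$

Given $\tilde x$, write $P_{\tilde x}=\sum_i\lambda_iv_i$ as a convex combination of vertices, and let $(x_T^{(i)},f_i)$ generate $v_i$ as above. Let the coalition draw $i$ with probability $\lambda_i$, send $x_T^{(i)}$, and set $\tilde Y=f_i(Y_T)$. This defines $\alpha$ and $\beta$. By (3), the pair $(Z,\tilde Y)$ has law $P_{\tilde x}$ for every $x_O$. Conditioning on $X_S=x_S$ gives (1). ∎

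**Lemma 5.** *Let $d$ be reachable, and let $d\in S\subseteq S_d(T)$. If $S$ is not isolable by $T$, then some node of $O$ has a test.*

*Proof.* Add the nodes of $O$ to the empty set one at a time. By Lemma 4 and (2), there are $J\subseteq O$ and $k\in O\setminus J$ with $K(J)\subsetneq K(J\cup\{k\})$. Choose a generator $v$ of the larger polytope that lies outside the smaller one. Let $x^*$ and $f$ be its inputs and its map. By strict separation, there are a function $u(z,c)\in[0,1]$ and numbers $\theta$ and $g>0$ such that

$$
E_v\,u\ge\theta+2g,\qquad E_w\,u\le\theta-2g\quad\text{for all }w\in K(J). \tag{4}
$$

The test for $k$ has three steps.

1. The network is used once. The nodes in $T\cup J$ send their components of $x^*$. Node $k$ sends $x_k^*$ if its switch is on and a uniform symbol if it is off. All other nodes send independent uniform symbols.
2. The nodes in $T\cup J\cup\{k\}$ report their outputs to $d$ by plain transmission, except that $k$ reports a fixed symbol if its switch is off. Node $d$ replaces missing reports by fixed symbols and applies $f$ to obtain a claim $C$.
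3. Each $j\in S\setminus\{d\}$ sends $Z_j$ to $d$ with protection against $T$, which is possible because $j$ is verifiable. The score is 0 if any of these transmissions ends in $\bot$. Otherwise it is $u(\hat Z,C)$, where $\hat Z$ is the resulting estimate of $Z$.

Choose the transmissions so that their failure probabilities, together with the forging probabilities in Step 3, sum to at most $g$. If the switch is on and all nodes are honest, the mean score is at least $E_vu-g\ge\theta+g$.

Suppose that the switch is off. Fix the adversary's coins and all coins and channel noise of Step 2. These are independent of the honest inputs and the noise of Step 1. The input $X_T$ in Step 1 is now a constant, and the inputs of all nodes outside $T\cup J$ are uniform. The claim $C$ is a function of $Y_{T\cup J}$, because no other data from Step 1 enter Step 2. Hence $(Z,C)$ is distributed as a generator of $K(J)$.

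Averaging and using (4) gives $E\,u(Z,C)\le\theta-2g$. The score can exceed $u(Z,C)$ only if a forgery occurs in Step 3. The mean score is therefore at most $\theta-g$. ∎

The last lemma of this subsection supplies the attack used in the converses.

**Lemma 6.** *Let $S$ be isolable by $T$, and fix a protocol and its messages. Let $\sigma$ be any strategy for a party that controls all of $\bar S$. Then $T$ can run a private copy of $\sigma$ in such a way that the views of the nodes in $S$ and of the copy have the same joint law as if $\sigma$ really controlled $\bar S$.*

*Proof.* At each time the copy requests an input $\tilde x$. The coalition draws $x_T$ from $\alpha$, observes $y_T$, draws $\tilde y$ from $\beta$, and returns $\tilde y$ to the copy. Condition on the entire past and on the current $x_S$, $x_O$ and $\tilde x$. By (1), the pair $(Y_S,\tilde Y)$ has law $W(\cdot|x_S,\tilde x)$. The claim follows by induction on time. ∎

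### B. Proof of Theorem 1

*1) Detectability.* If $S_d(T)$ were not isolable, Lemmas 5 and 3 would give a verifiable node outside it. So $S_d(T)$ is isolable. Under the hypothesis of part 1 it must contain $a$, and Lemma 1 gives the stated protocol.

*2) Converse.* Let $S$ be isolable with $d\in S$ and $a\notin S$. Let the true message be $M$, and choose $M'\ne M$. Apply Lemma 6 to the strategy in which the nodes of $\bar S$ follow the protocol with message $M'$. The view of $d$ is distributed as in an honest run with $M'$. Hence $d$ outputs $M'$ with probability at least $1-\epsilon_{\rm fail}$, which proves part 2.

Part 2 also shows that $S_d(T)$ is contained in every isolable set that contains $d$. It is therefore the smallest such set. ∎

### C. Proof of Theorem 2

We use the standard polynomial hash. Write a string of at most $L$ bits as a sequence $(m_0,m_1,\ldots)$ over the field with $2^\ell$ elements. Its *tag* is the $2\ell$-bit pair $(s,\sum_im_is^i)$, where $s$ is a fresh uniform field element. A different string of the same length, fixed before $s$ is drawn, matches this tag with probability at most $L2^{-\ell}$.

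*1) Achievability.* Run the given protocol. Then consider each unblocked flow $j$, each $d\in D_j$, and each $T\in\mathcal T$ with $a_j,d\notin T$. Let $a_j$ send a tag of its message to $d$ by the protocol of Theorem 1 for $T$. Node $d$ keeps its estimate of the message if all the tags for that flow arrive and match it, and outputs $\bot$ otherwise.

Under an attack by $T$, a wrong estimate survives the check designed for $T$ with probability at most $(L+1)2^{-\ell}$. In an honest run, each tag adds at most $2^{-\ell}$ to the failure probability. The number of tags is constant, so $\ell=\log(L/\eta)+O(1)$ gives the quantitative statement.

Any protocol for all the flows gives one for the unblocked flows with the same rates, by letting the sources draw the blocked messages from their own coins. Taking $L=O(n)$ and $\eta=1/n$ shows that $\mathcal C_{\rm int}$ contains the stated region.

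*2) Converse.* Clearly $\mathcal C_{\rm int}\subseteq\mathcal C$. Let flow $j$ be blocked through $T$ and $d$. Apply Lemma 6 to $S_d(T)$, with virtual nodes that follow the protocol on fresh uniform messages. Node $d$ outputs the virtual message of flow $j$, except with the average failure probability. If the flow has at least two messages, the virtual message differs from the real one with probability at least $1/2$. Hence $R_j=0$. ∎

### D. Proof of Theorem 3

Fix $T$ and let $S=S_a(T)$. We keep the notation $Z$, $P_{\bar x}$ and $K(O)$ for this set, and write $\bar X=X_{\bar S}$ and $\bar Y=Y_{\bar S}$.

For secrecy it is not enough that the reports be consistent with $Z$, because the coalition might know more than it reports. The next lemma gives a test that can be passed only by giving up such extra knowledge.

**Lemma 7.** *Let $\pi=(A,B)$ be a partition of $S$ that is not exposed. Then there are a generator $v$ of $K(O)$ and a real function $u(z,c)$ with the following properties. First, $I_v(Z_A;Z_B|C)>0$. Second, for every input $\bar x$ and every map $f$,*

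$$
E_{\bar x}\,u(Z,f(\bar Y))-H_{\bar x}(Z|\bar Y)\ \le\ E_v\,u-H_v(Z|C), \tag{5}
$$

*where the subscript $\bar x$ refers to the law $P_{\bar x}$.*

*Proof.* For a law $w$ of $(Z,C)$, let $fw$ denote the law of $(Z,f(C))$. The generators of $K=K(O)$ are the laws $fP_{\bar x}$. Let $K_\pi$ be the convex hull of those for which $\bar x$ splits $\pi$. Both $K$ and $K_\pi$ are closed under every map $w\mapsto fw$.

The partition is exposed exactly when every $P_{\tilde x}$ lies in $K_\pi$. So some vertex of $K$ lies outside $K_\pi$. Among these vertices choose $v$ with the least value $h$ of $H(Z|C)$.

We claim that

$$
fP_{\bar x}=v\quad\Longrightarrow\quad H_{\bar x}(Z|\bar Y)=h. \tag{6}
$$

Write $P_{\bar x}=\sum_i\lambda_iv_i$ with vertices $v_i$ and weights $\lambda_i>0$. Then $v=\sum_i\lambda_ifv_i$. Since $v$ is a vertex, $fv_i=v$ for all $i$. No $v_i$ lies in $K_\pi$, since otherwise $v$ would. Thus $H_{v_i}(Z|C)\ge h$ for all $i$, and concavity of conditional entropy gives $H_{\bar x}(Z|\bar Y)\ge h$. Data processing gives the reverse inequality, which proves (6).

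Take any $(\bar x,f)$ that generates $v$. By (6), the conditional law of $Z$ given $\bar Y$ equals its conditional law given $f(\bar Y)$. Hence $I_v(Z_A;Z_B|C)=I_{\bar x}(Z_A;Z_B|\bar Y)$. This is positive, because $v\notin K_\pi$ implies that $\bar x$ does not split $\pi$.

Finally, choose $u$ so that $v$ is the unique maximizer of $E_wu$ over $K$. Scale $u$ so that $E_wu\le E_vu-h$ for every generator $w\ne v$. Then (5) follows from (6) when $fP_{\bar x}=v$, and from nonnegativity of entropy otherwise. ∎

Let $\Pi$ be the set of partitions $(A,B)$ of $S$ with $a\in A$ and $d\in B$. The following is a form of the positivity of the private key capacity of [18]. We include a proof.

**Lemma 8.** *Let $a,d\in S$, and let $(Z,C)$ be finite random variables with $I(Z_A;Z_B|C)>0$ for all $(A,B)\in\Pi$. Then there are $\zeta>0$ and rates $r_k>0$ such that $\sum_{k\in S}r_k\le H(Z|C)-\zeta$ and*

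$$
\sum_{k\in J}r_k>H(Z_J|Z_{S\setminus J},C) \tag{7}
$$

*for every nonempty $J\subseteq S$ that omits $a$ or $d$.*

*Proof.* Given an ordering of $S$, assign to $k$ the entropy of $Z_k$ conditioned on $C$ and on the variables of the earlier nodes. Let $\rho_k$ be the average of this number over all orderings.

For each ordering, the numbers sum to $H(Z|C)$, and their sum over $J$ is at least the right side of (7). If $a\in J$ and $d\notin J$, the inequality is strict for an ordering that lists $J$ first. So there is $\zeta>0$ such that the $\rho_k$ satisfy (7) with a margin of at least $2\zeta$ for all such $J$. Subtract $2\zeta$ from $\rho_a$, and then add $\zeta/|S|$ to every rate. ∎

We use two standard results.

- *Slepian–Wolf coding* [19]. For $n$ i.i.d. copies of $(Z,C)$ and rates satisfying (7), each $Z_k^n$ can be mapped to an index of $\lceil nr_k\rceil$ bits so that the following holds. The sequence $Z^n$ is recoverable with vanishing error from the indices, $C^n$, and either one of $Z_a^n$ and $Z_d^n$.
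- *Leftover hashing* [20], applied conditionally on an event $\mathcal E$. Let $\varphi$ be a two-universal hash with $\kappa$ output bits, independent of $(Q,E,\mathcal E)$. On $\mathcal E$, replacing $\varphi(Q)$ by an independent uniform string changes the law of $(\varphi(Q),\varphi,E)$ in $L_1$ norm by at most

$$
\Big(2^\kappa\sum_e\max_q\Pr(Q=q,E=e,\mathcal E)\Big)^{1/2}. \tag{8}
$$

*1) The protocol for one coalition.* Suppose that $T$ cannot read from $a$ to $d$. Then $d\in S$, and no $\pi\in\Pi$ is exposed. For each $\pi$, take $v_\pi=f_\pi P_{\bar x_\pi}$ and $u_\pi$ from Lemma 7, and put

$$
\theta=\sum_{\pi}E_{v_\pi}u_\pi,\qquad h=\sum_\pi H_{v_\pi}(Z|C).
$$

The product of the laws $v_\pi$ satisfies the hypothesis of Lemma 8 and has conditional entropy $h$. Take $r_k$ and $\zeta$ from that lemma. Put $\delta=\zeta/12$, $\kappa=\lfloor n\zeta/2\rfloor$ and $N=n|\Pi|$. A message $M$ of $\kappa$ bits is sent as follows.

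1. For each $\pi$, the network is used $n$ times. The nodes in $S$ send independent uniform symbols, and the nodes in $\bar S$ send $\bar x_\pi$. At these times $t$ we write $u_t=u_\pi$.
2. The nodes in $\bar S$ report their outputs to $a$ and $d$ by plain transmission. Each of $a$ and $d$ applies the maps $f_\pi$ to obtain claims. Let $C^N$ be the claims obtained by $a$.
3. Each $k\in S$ sends its Slepian–Wolf index to $a$ and $d$ by plain transmission, and both estimate $Z^N$. Let $\hat Z^N$ be the estimate of $a$. Each $k\in S$ then sends a tag of $Z_k^N$, with $\ell=\lceil\sqrt n\rceil$, to $a$ by the protocol of Theorem 1.
4. Node $a$ *accepts* if all tags arrive and match $\hat Z^N$, and $\sum_tu_t(\hat Z_t,C_t)\ge n(\theta-\delta)$. If it accepts, it draws a two-universal hash $\varphi$ and sends $(\varphi,M\oplus\varphi(\hat Z^N))$ to $d$ by plain transmission. Otherwise it sends the zero string. Node $d$ decrypts using its own estimate of $Z^N$.

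The hash can be described in $O(n)$ bits, so the protocol has length $O(n)$ and positive rate. By the law of large numbers and the Slepian–Wolf theorem, $\epsilon_{\rm fail}\to0$.

*2) Leakage.* Fix an attack and its coins. The estimates below are uniform in this choice. Let $U$ consist of $\bar X^N$, $\bar Y^N$, and all coins, inputs and outputs of Step 2.

Each $\bar X_t$ is a function of $\bar Y^{t-1}$, and Step 2 does not use $Z^N$. Given $U$, therefore, the claims $C_t$ are fixed and the $Z_t$ are independent, with pmfs $p_t=P_{\bar X_t}(\cdot|\bar Y_t)$. On the support of $p_t$ define

$$
\xi_t(z,c)=u_t(z,c)+\log p_t(z),\qquad \psi_t=\max_c\sum_zp_t(z)\,\xi_t(z,c).
$$

These quantities are bounded by a constant independent of $n$. At a time assigned to $\pi$, apply (5) with $f$ equal to the maximizing claim. This gives

$$
E[\psi_t|\bar Y^{t-1}]\le E_{v_\pi}u_\pi-H_{v_\pi}(Z|C).
$$

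We now apply Hoeffding's inequality conditionally on $U$, and Azuma's inequality to the $\psi_t$. With probability $1-o(1)$,

$$
\sum_t\xi_t(Z_t,C_t)\le\sum_t\psi_t+n\delta\le n(\theta-h+2\delta). \tag{9}
$$

Let $\mathcal E$ be the event that $a$ accepts, that $\hat Z^N=Z^N$, and that

$$
\prod_tp_t(Z_t)\le2^{-n(h-3\delta)}. \tag{10}
$$

Because of the tags, $a$ accepts with $\hat Z^N\ne Z^N$ with probability $o(1)$. If it accepts with $\hat Z^N=Z^N$, then (9) implies (10). So acceptance without $\mathcal E$ has probability $o(1)$.

Let $F$ be the list of indices and tags submitted in Step 3. It takes at most $2^{n(h-\zeta)+o(n)}$ values. Let $U'$ consist of all coins, inputs and outputs of the transmissions that carry $F$, and put $E=(U,F,U')$. Given $(U,F)$, the variable $U'$ is independent of $Z^N$. By (10), for $e=(u,\phi,u')$,

$$
\Pr(Z^N=z^N,E=e,\mathcal E)\le\Pr(U=u)\,2^{-n(h-3\delta)}\,\Pr(U'=u'|U=u,F=\phi).
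$$

Summing over $e$ gives

$$
\sum_e\max_{z^N}\Pr(Z^N=z^N,E=e,\mathcal E)\le2^{-n(\zeta-3\delta)+o(n)}.
$$

The bound (8), with $Q=Z^N$, is therefore at most $2^{-n\zeta/8+o(n)}$.

The adversary's final view is generated from $E$ and the string sent in Step 4, and nothing before that string depends on $M$. When $a$ rejects, the string is constant. On $\mathcal E$, the joint law of $E$ and the string is within $o(1)$ of a measure that does not depend on $M$. The remaining event has probability $o(1)$. Hence $\epsilon_{\rm leak}(T)\to0$.

*3) Several coalitions, and integrity.* Let $\ell=\lceil\sqrt n\rceil$. Node $a$ prefixes its message $M$ with a uniform field element $m_0$, which will be the constant coefficient in the tag. It splits $(m_0,M)$ into uniformly random additive shares, one for each $T\in\mathcal T$. It sends each share by the above protocol for its coalition, using the smallest of the lengths $\kappa$. Node $d$ adds the shares.

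If $a\in S_d(T)$ for all $T$, node $a$ then draws one tag of $(m_0,M)$ and sends it to $d$ by the protocol of Theorem 1 for each $T$. As in Section VI-C, this makes every $\epsilon_{\rm forge}(T)$ tend to zero.

To bound the leakage to $T$, condition on the tag and on the shares of the other coalitions. These are jointly uniform, whatever $M$ is. Given them, two messages lead to runs that differ only in the input to the protocol designed for $T$. Hence $\epsilon_{\rm leak}(T)\to0$. This proves part 1.

*4) Converse.* Let $M$ be uniform on two messages. We show that $T$ can guess $M$ with probability at least $1-\epsilon_{\rm fail}$. Any guess succeeds with probability at most $(1+\epsilon_{\rm leak}(T))/2$, so this proves part 2. Recall that $S=S_a(T)$ is isolable by Theorem 1.

If $d\notin S$, apply Lemma 6 with honest virtual nodes, and take the output of the virtual $d$ as the guess.

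Otherwise, let $(A,B)$ be an exposed partition. By Lemma 6 it suffices to give a strategy for a party that controls all of $\bar S$. This party imitates the honest nodes of $\bar S$ by means of the pmfs in Definition 4. By Lemma 6 again, now with $\bar S$ as the coalition, the nodes in $S$ see an honest run. Thus $\Pr(\hat M=M)\ge1-\epsilon_{\rm fail}$.

Every input $\bar x$ that this party uses splits $(A,B)$. For such inputs the channel law factors as

$$
W(y_S,\bar y|x_S,\bar x)=w_A(x_A,y_A,\bar x,\bar y)\,w_B(x_B,y_B,\bar x,\bar y).
$$

Fix the party's transcript $(\bar x^n,\bar y^n)$. The joint law of the honest views is then a product of a factor involving only $A$ and a factor involving only $B$. Hence $M$ and $\hat M$ are conditionally independent given the transcript. The party samples a guess from the conditional law of $\hat M$ given the transcript. This guess has the same joint law with $M$ as $\hat M$ does. ∎

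### E. Justification for Algorithm 1 and proof of Theorem 4

*Algorithm 1.* The substitution $\gamma=\alpha\beta$ turns (1) into the stated linear system. Conversely, a solution gives $\beta=\gamma/\alpha$ wherever $\alpha>0$. The output is therefore $S_d(T)$ by Theorem 1. By reachability, every node other than $d$ has at least two inputs. So the number of sets tested is at most $|\mathcal X_V|$, and each linear program has polynomial size.

*Proof of Theorem 4.* Let $d\in S\subseteq\bar T$ and $O=\bar S\setminus T$. Plain transmissions exist, by forwarding hop by hop within the power limit. Lemmas 1, 3 and 6 and the proof of Theorem 2 do not use finiteness of the channel alphabets. It therefore suffices to prove two statements: $S$ can be isolated if no edge of $\mathcal G_T$ leaves it, and some node of $O$ has a test if $S\subseteq S_d(T)$ and an edge leaves $S$.

*1) No edge leaves $S$.* In this case $G_{SO}=0$, $G_{OS}=0$ and $G_{TS}^\top G_{TO}=0$. Let $\Lambda$ be the orthogonal projector onto the range of $G_{TS}$, so that $\Lambda G_{TO}=0$. The coalition sends $\tilde x_T$. Using fresh standard Gaussian vectors $N'$ and $N''$, it sets

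$$
\tilde Y_T=\Lambda(Y_T-G_{TT}\tilde x_T)+(I-\Lambda)N'+G_{T\bar S}\tilde x,\qquad \tilde Y_O=G_{O\bar S}\tilde x+N''.
$$

The first term of $\tilde Y_T$ equals $G_{TS}x_S+\Lambda N_T$. Hence $(Y_S,\tilde Y)$ has the law of the network output under $(x_S,\tilde x)$, for every $x_O$. This is the property used in Lemma 6. The attack needs no more power than an honest run.

*2) An edge leaves $S$.* Let all honest nodes send independent $\mathcal N(0,\rho I)$ inputs, with $\rho>0$ small enough to meet the power limit. Given $(X_T,Y_T)$, the vector $(Z_i)_{i\in\bar T}$ is a nondegenerate Gaussian with density proportional to

$$
\exp\Big(-\tfrac1{2\rho}\|x_{\bar T}\|^2-\tfrac12\|y_V-G_{VV}x_V\|^2\Big).
$$

Its covariance does not depend on $(X_T,Y_T)$. The terms of the exponent that couple $S$ and $O$ are

$$
y_S^\top G_{SO}x_O+y_O^\top G_{OS}x_S-x_S^\top\big(G_{SS}^\top G_{SO}+G_{OS}^\top G_{OO}+G_{TS}^\top G_{TO}\big)x_O .
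$$

Since an edge leaves $S$, this form is not identically zero. The inverse covariance matrix, and hence the covariance matrix, is therefore not block diagonal with respect to $(S,O)$.

Choose scalar coordinates $Q$ of some $Z_j$ with $j\in S$, and $Q'$ of some $Z_k$ with $k\in O$, that are conditionally correlated. Let $\sigma_0^2$ be the variance of $Q$ given $(X_T,Y_T)$, and let $\sigma_1^2$ be its variance given $Q'$ as well. Then $0<\sigma_1<\sigma_0$. Write $p(\sigma,r)=\Pr(|\mathcal N(0,\sigma^2)|\le r)$.

The test for $k$ follows Lemma 5. Real numbers are reported on a grid of spacing $\eta$ in $[-1/\eta,1/\eta]$, and a reported overflow or an alarm gives score 0.

1. The honest nodes send the Gaussian inputs above, and $T$ is told to send 0.
2. By plain transmission, $T$ reports $Y_T$. Node $k$ reports $Q'$ if its switch is on and 0 if it is off. Node $d$ evaluates the linear estimator $E[Q\,|\,X_T=0,Y_T,Q']$ at the reports and calls the result $C$.
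3. Node $j$ reports $Q$ with protection against $T$. The score is 1 if this report is within distance 1 of $C$, and 0 otherwise.

Let $\eta$ and the transmission errors tend to zero. With the switch on, the honest mean score tends to $p(\sigma_1,1)$.

With the switch off, $C$ is independent of $Q$ given $(X_T,Y_T)$. Among intervals of a given length, the one centered at the mean has the largest Gaussian probability. So the mean score under any attack is at most $p(\sigma_0,1+\eta)$ plus the forging probability in Step 3. Since $p(\sigma_0,1)<p(\sigma_1,1)$, this is a test once the parameters are small enough. ∎

## VII. Conclusions

In a discrete memoryless network with a reachable destination, Byzantine nodes can forge messages exactly when they can imitate the far side of a cut, one symbol at a time. In all other cases, a logarithmic number of extra channel uses protects any code without a key. The set of nodes that a destination can trust is thus determined by the channel law and can be computed from it. Secrecy is governed by the corresponding set for the sender, together with one further obstruction, an undetectable tap.

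Several questions remain. Theorem 3 decides whether the secrecy capacity is positive but does not give its value. Our tests are nested, so the constant in Theorem 1 may grow quickly with the number of nodes. We detect attacks and do not correct them. Finally, Lemma 4 is useful only because the adversary's nodes can be asked for reports, so the outside jammer of [14] is not covered.
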